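\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def \dat {\operatorname{dat}}
\def \err {\operatorname{err}}
\def \tr {\operatorname{tr}}
\def \R {\mathbb{R}}
\def \Q {\mathbb{Q}}
\def \Z {\mathbb{Z}}
\def \x {\mathbf{x}}
\def \uu {\mathbf{u}}
\def \n {\mathbf{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Undecidability of polynomial inequalities on walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph $G$ on $n$ vertices, write $t(P_k;G)$ for the number of walks with $k$ edges in $G$ divided by $n^{k+1}$. All pure binomial inequalities between these densities, including the one conjectured by Erd\H{o}s and Simonovits, are now known. We prove that for polynomial inequalities no effective description exists: for some fixed $N$, it is undecidable whether a given polynomial in $t(P_1;G),\ldots,t(P_N;G)$ is nonnegative on all graphs. Thus the undecidability theorem of Hatami and Norin already holds for paths.
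\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ on $n$ vertices, write $t(P_k;G)$ for the number of walks with $k$ edges in $G$ divided by $n^{k+1}$. This is the homomorphism density in $G$ of the path $P_k$ with $k$ edges. Erd\H{o}s and Simonovits \cite{ES} conjectured that $t(P_k;G)^l\geq t(P_l;G)^k$ for odd $k\geq l$, which for $l=1$ is the Blakley-Roy inequality \cite{BlakleyRoy}. Their conjecture is one instance of the following question.

\begin{question}\label{q:main}
Which polynomial inequalities between $t(P_1;G),t(P_2;G),\ldots$ hold for every graph $G$?
\end{question}

The conjecture was proved by Sa\u{g}lam \cite{Saglam}, and Blekherman and Raymond \cite{BRwalks} derived it from a theorem of Kopparty and Rossman \cite{KR}. In \cite{BRpath}, they went on to determine all valid \emph{pure binomial} inequalities on walks, that is, all inequalities between two monomials. Their description reduces the validity of such an inequality to a linear program. Recently, Wilson \cite{Wilson} gave an explicit criterion for two monomials with the same number of factors and the same total length, and Willenborg and Kosub \cite{WK} studied certificates for polynomial inequalities on walks.

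When paths are replaced by arbitrary graphs, the question is undecidable by a theorem of Hatami and Norin \cite{HN}. Blekherman, Raymond and Wei \cite{BRW} showed that it is enough to allow necklaces, which are cycles whose edges have been replaced by cliques. In these proofs the integers enter through densities of cliques or cycles, and ultimately through the geometry of power sums (see \cite{ABDR}). Walk densities behave differently. They are the moments of a single probability measure, and they do not detect the multiplicity of an eigenvalue. If arbitrary real edge weights are allowed, then every finitely supported probability measure occurs, and Question \ref{q:main} is decidable by the theorems of Carath\'eodory and Tarski.

We show that for graphs it is undecidable nonetheless.

\begin{theorem}\label{thm:main}
There is an integer $N$ for which no algorithm decides, given $p\in\Z[x_1,\ldots,x_N]$, whether
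$$p\big(t(P_1;G),\ldots,t(P_N;G)\big)\geq 0$$
holds for every graph $G$.
\end{theorem}

In particular, polynomial inequalities are undecidable for densities of trees, and linear inequalities are undecidable for densities of forests of maximum degree two. The proof also shows that the density profile of $P_1,\ldots,P_N$ is not semialgebraic. We make no attempt to keep $N$ small.

From \cite{HN} we take the plan of reducing from Hilbert's tenth problem, with an integer $n$ represented by a parameter $1/n$ and with constraints imposed by penalty terms. As in the constructions of finitely forcible graph limits (see for instance \cite{CKM}), we first force a partition of the vertices. The rooted subgraphs used there are not available to us, and we rely on spectral perturbation instead. Section \ref{sec:background} collects the background. In Section \ref{sec:partition}, we use walks to recognize a small set of vertices, divided into parts of known sizes, inside a graph that is close to a union of cliques. In Section \ref{sec:integers}, we use walks in this small set to recognize integers. The two steps are combined in Section \ref{sec:proof}.

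\section{Reformulation and a theorem by Matiyasevich}\label{sec:background}

A \emph{kernel} is a bounded symmetric measurable function $M:\Omega^2\to\R$, where $\Omega$ is a finite measure space. We identify $M$ with its integral operator on $L^2(\Omega)$, and write $M_\omega=M(\omega,\cdot)$. The measure of a set $X$ is $|X|$. The symbol $\|\cdot\|$ denotes the $L^2$-norm of a function on $\Omega$ or the operator norm of a kernel, and $\|\cdot\|_1$ and $\|\cdot\|_2$ always denote $L^1$- and $L^2$-norms. The \emph{weight} of an eigenvalue of $M$ is the squared norm of the projection of the constant function $1$ onto its eigenspace. The \emph{spectral measure} $\mu$ of $M$ places this weight at each eigenvalue, including $0$, so that
$$m_n(M):=\ip{1}{M^n1}=\int x^n\,d\mu(x).$$

A \emph{graphon} is a kernel $W$ on a probability space with values in $[0,1]$. The \emph{profile} $\mathcal{G}_N$ is the closure of the set of vectors $(t(P_1;G),\ldots,t(P_N;G))$. By the work of Lov\'asz and Szegedy \cite{LS}, it is exactly the set of vectors $(m_1(W),\ldots,m_N(W))$, where $W$ is a graphon.

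We use the negative solution of Hilbert's tenth problem in the following form \cite{Mat}.

\begin{theorem}[Matiyasevich]\label{thm:mat}
There is an integer $s$ for which no algorithm decides whether a given $q\in\Z[x_1,\ldots,x_s]$ has a zero in $\Z^s$.
\end{theorem}

\begin{lemma}\label{lem:suffices}
Theorem \ref{thm:main} holds if there are an integer $N$ and an algorithm that turns each $q\in\Z[x_1,\ldots,x_s]$ into some $p\in\Q[x_1,\ldots,x_N]$ such that $q$ has an integer zero if and only if $p(m_1(W),\ldots,m_N(W))<0$ for some graphon $W$.
\end{lemma}

\begin{proof}
By continuity, $p$ is nonnegative on all graphs if and only if it is nonnegative on $\mathcal{G}_N$. Clear denominators and apply Theorem \ref{thm:mat}.
\end{proof}

The next lemma turns an open condition into a single inequality.

\begin{lemma}\label{lem:single}
Let $R(\x,\uu)$ be an integer polynomial such that $\mathcal{S}=\{\x\in\R^d : R(\x,\uu)=0\text{ for some }\uu\in\R^r\}$ is open. Then one can compute an integer polynomial $P(\x,\uu)$ such that $\mathcal{S}=\{\x : P(\x,\uu)<0\text{ for some }\uu\in\R^r\}$.
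\end{lemma}

\begin{proof}
A continuous semialgebraic function on a closed semialgebraic set has at most polynomial growth \cite[Proposition 2.6.2]{BCR}. Hence, for some $j$, we have $R^{-2}\leq(2+|\x|^2+|\uu|^2)^j$ on $(\R^d\setminus\mathcal{S})\times\R^r$. Such a $j$ can be found with Tarski's algorithm. Take $P=(2+|\x|^2+|\uu|^2)^jR^2-1$.
\end{proof}

We also need the standard perturbation formulas \cite[Chapters II and VII]{Kato}. Let $K$ and $U$ be compact self-adjoint operators. Let $\lambda$ be a simple eigenvalue of $K$ at distance at least $\gamma$ from the rest of the spectrum, with unit eigenfunction $e$. Define $S$ by $Se=0$ and $S=(\lambda-K)^{-1}$ on $e^\perp$. If $\|U\|\leq\gamma/4$, then $K+U$ has exactly one eigenvalue within $\gamma/2$ of $\lambda$. It equals
\begin{equation}\label{eq:eigenvalue}
\lambda+\ip{e}{Ue}+\ip{Ue}{SUe}+O(\|U\|^3),
\end{equation}
and it has an eigenfunction
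\begin{equation}\label{eq:eigenfunction}
e+SUe+SUSUe-\ip{e}{Ue}S^2Ue+O(\|U\|^3).
\end{equation}
The spectral projection of any part of the spectrum at distance at least $\gamma$ from the rest moves by $O(\|U\|)$. All implied constants are polynomial in $1/\gamma$.

Finally, moments give access to the parts of a measure that lie near given points. Let $a_0,\ldots,a_g$ be distinct \emph{nodes}, let $\chi(x)=\prod_i(x-a_i)$, and let $L$ be even. Let $E_i$ be the polynomial of degree less than $(g+1)L$ that is congruent to $1$ modulo $(x-a_i)^L$ and to $0$ modulo $(x-a_j)^L$ for $j\neq i$. Partition $\R$ into intervals $I_0,\ldots,I_g$ according to the nearest node. On a fixed bounded interval containing the nodes we have $|E_i-1_{I_i}|=O(\chi^L)$. So if $\mu$ is supported in that interval and $n$ is fixed, then
\begin{equation}\label{eq:local}
\int_{I_i}x^n\,d\mu=\int x^nE_i\,d\mu+O\left(\int\chi^L\,d\mu\right).
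\end{equation}
The implied constant and the coefficients of $E_i$ are polynomially bounded in the reciprocal of the least distance between two nodes.

\section{Forcing a partition}\label{sec:partition}

Let a finite measure space be partitioned into sets $Y_1,Z_1,\ldots,Y_k,Z_k$, some of which may be empty. We call the sets $Y_j\cup Z_j$ \emph{classes}. Let $K$ be the kernel that equals $2$ on $Y_j^2$ and $Z_j^2$, equals $1$ on $Y_j\times Z_j$ and $Z_j\times Y_j$, and vanishes between different classes. A \emph{partitioned kernel} is a kernel
$$M=K+U,$$
where $U$ takes values in $[0,1]$ and vanishes on pairs of points in the same class. Given $h$, the \emph{data} of $M$ is the vector
$$\dat(M)=\big(|Y_1|,|Z_1|,\ldots,|Y_k|,|Z_k|,m_1(M),\ldots,m_h(M)\big)\in\R^{2k+h},$$
computed after the measure has been scaled to have total mass one. We write $y_1,z_1,\ldots,y_k,z_k$ for the first $2k$ coordinates of a vector in $\R^{2k+h}$.

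The following proposition says that the walks in a graphon can carry the data of a partitioned kernel together with any fixed number of free real parameters.

\begin{proposition}\label{prop:partition}
For all $k,h,r\geq1$, there are an integer $N$, a polynomial $D\in\Q[m_1,\ldots,m_N]$, and functions $\x(W)\in\R^{2k+h}$, $\uu(W)\in\R^r$ and $\err(W)\geq0$ with the following properties. Their coordinates belong to $\Q[m_1,\ldots,m_N,D^{-1}]$, where $m_n=m_n(W)$, and:
\begin{enumerate}
\item[(a)] If $W$ is a graphon with $D\neq0$ and $\err(W)\leq1$, and if $\x(W)$ satisfies $y_j\geq2z_j$ for all $j$, then $|\x(W)-\dat(M)|\leq\err(W)^{1/16}$ for some partitioned kernel $M$.
\item[(b)] For every partitioned kernel $M$ and every $\uu^*\in\R^r$, there is a sequence of graphons with $D\neq0$ along which $(\err,\x,\uu)\to(0,\dat(M),\uu^*)$.
\end{enumerate}
\end{proposition}

We first define these functions. Put $g=3k+r+1$ and fix an even $L\geq h+4$. Use the nodes $a_0=0$ and $a_i=a/i$ for $1\leq i\leq g$, where $a$ is chosen so that $\sum a_i=1$. For a graphon $W$ with spectral measure $\mu$, and for $1\leq i\leq g$, $1\leq l<g$ and $1\leq n\leq h$, set
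\begin{gather*}
\eta=\int E_0\,d\mu,\qquad \tilde w_i=\int E_i\,d\mu,\qquad \tilde\lambda_i=\frac1{\tilde w_i}\int xE_i\,d\mu,\qquad \nu_n=\frac1{\eta^{n+1}}\int x^nE_0\,d\mu,\\
\tilde\Delta=m_1-\sum_{i=1}^g\tilde\lambda_i^2,\qquad C_l=\frac1\eta\sum_{i=1}^l\frac{\tilde w_i-\tilde\lambda_i}{2i},\qquad D=\eta\prod_{i=1}^g\tilde w_i.
\end{gather*}
On a probability space, expanding the $n$-th power of $M=1-(1-M)$ expresses $m_n(M)$ as a fixed integer polynomial $\Psi_n$ in $m_1(1-M),\ldots,m_n(1-M)$. Here $1-M$ is the pointwise difference. The coordinates of $\x(W)$ are
$$y_j=C_{3j-2}-C_{3j-1},\qquad z_j=2C_{3j-1},\qquad \Psi_n(\nu_1,\ldots,\nu_n),$$
and those of $\uu(W)$ are $(\tilde\lambda_i-a_i)/\eta^2$ for $3k<i<g$. We call the following quantities the \emph{residuals}:
\begin{equation}\label{eq:residuals}
C_l\ \ (3\mid l\text{ or }l>3k),\qquad 1+\frac1\eta\Big(1-\sum_i\tilde\lambda_i\Big),\qquad \frac{\tilde\Delta}{\eta^2}-\nu_1-2\sum_j(y_j^2+z_j^2).
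\end{equation}
Let $e_0$ be the sum of $\eta^2$ and the squares of the residuals, and let
$$b=2+\frac1{\eta^L}\int\chi^L\,d\mu+\sum_i\frac{(\tilde w_i-a_i)^2}{\eta^2}+\frac{\tilde\Delta^2}{\eta^4},\qquad \err(W)=b^ce_0,$$
where $c$ is a large integer depending only on $k,h,r$. Only moments of order at most $N=(g+1)L+h$ are involved.

Until the end of the proof of (a), we assume that $D\neq0$ and $\err(W)\leq1$. The constants in $O(\cdot)$ are allowed to be powers of $b$, with exponents that depend on $k,h,r$ but not on $c$. Since $e_0\leq b^{-c}$, taking $c$ large makes $\eta$ and the residuals as small as we need compared to these constants.

\begin{lemma}\label{lem:cliques}
We have $\eta>0$. The graphon $W$ has simple eigenvalues $\lambda_i=\tilde\lambda_i+O(\eta^L)=a_i+O(\eta)$ with weights $w_i=\tilde w_i+O(\eta^L)$ for $1\leq i\leq g$, and all its other eigenvalues are $O(\eta)$. Let $H$ be the part of the spectral decomposition of $W$ that belongs to $\lambda_1,\ldots,\lambda_g$. Then there are functions $v:\Omega\to\{0,1\}^g$ and $\kappa:\Omega\to\R^g$, with $\kappa=O(1)$ pointwise, such that
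$$H(\omega,\omega')=\kappa(\omega)\cdot\kappa(\omega')\qquad\text{and}\qquad\|\kappa-v\|=O(\eta).$$
The kernel $\hat H(\omega,\omega')=v(\omega)\cdot v(\omega')$ satisfies $\|W-\hat H\|_2=O(\eta)$ and $\|W-\hat H\|_1=O(\eta^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, $\mu(I_0)=\eta+O(\eta^L)$, so $\eta>0$. For $i\geq1$ we have $\mu(I_i)=a_i+O(\eta)$ and $\int_{I_i}(x-a_i)^L\,d\mu=O(\eta^L)$. Hence the mean of $\mu$ on $I_i$, which is $\tilde\lambda_i+O(\eta^L)$, equals $a_i+O(\eta)$. Let $\lambda_i$ be the largest eigenvalue of $W$ in $I_i$, which is at least this mean. Choose a unit eigenfunction $f_i$ for it and put $H=\sum_i\lambda_if_i\otimes f_i$. Then
\begin{equation}\label{eq:deficit}
m_1-\sum_i\lambda_i^2=\int(W-2WH+H^2)=\int W(1-W)+\|W-H\|_2^2,
\end{equation}
and the left side is at most $\tilde\Delta+O(\eta^L)=O(\eta^2)$. So all remaining eigenvalues are $O(\eta)$, and the claims about $\lambda_i$ and $w_i$ follow.

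We may assume that $f_i=Wf_i/\lambda_i$ at every point. Then $f=(f_1,\ldots,f_g)$ is bounded, and up to constant factors $|f(\omega)|$ is at most $\|W_\omega\|_1$ and $|f(\omega)-f(\omega')|$ is at most $\|W_\omega-W_{\omega'}\|_1$. Since $|x-x'|\leq x(1-x')+x'(1-x)$ on $[0,1]^2$, we also have
$$\iint W(\omega,\omega')\|W_\omega-W_{\omega'}\|_1\leq2(m_2-\tr W^3)=2\sum_i\lambda_i^2(w_i-\lambda_i)+O(\eta^2)=O(\eta).$$

Choose $\omega_1,\ldots,\omega_g$ independently at random, and let $\Gamma$ be the matrix with entries $H(\omega_i,\omega_j)$. Its determinant is bounded and has expectation $g!\prod_i\lambda_i$. So it exceeds a positive constant with probability at least a positive constant. By Markov's inequality, we can fix points for which this happens and for which, for all $i\neq j$,
\begin{align}
\int W_{\omega_i}(1-W_{\omega_i})+\|W_{\omega_i}-H_{\omega_i}\|^2&=O(\eta^2), & \int W(\omega_i,\omega)\|W_{\omega_i}-W_\omega\|_1\,d\omega&=O(\eta),\label{eq:rows}\\
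|W(\omega_i,\omega_j)-\Gamma_{ij}|&=O(\eta), & W(\omega_i,\omega_j)\|W_{\omega_i}-W_{\omega_j}\|_1&=O(\eta).\label{eq:pairs}
\end{align}
The bound on the determinant keeps the vectors $f(\omega_i)$ away from zero and from each other. Thus $\|W_{\omega_i}\|_1$ and $\|W_{\omega_i}-W_{\omega_j}\|_1$ are bounded below, and \eqref{eq:pairs} gives $\Gamma_{ij}=O(\eta)$. By the first estimate in \eqref{eq:rows}, $\ip{W_{\omega_i}}{H_{\omega_i}}$ equals $\|W_{\omega_i}\|_1+O(\eta)$. By the second, it equals $\Gamma_{ii}\|W_{\omega_i}\|_1+O(\eta)$. Hence $\Gamma=I+O(\eta)$.

Put $\kappa=\Gamma^{-1/2}(H_{\omega_1},\ldots,H_{\omega_g})^{\top}$. Since $H$ has rank $g$, we have $H(\omega,\omega')=\kappa(\omega)\cdot\kappa(\omega')$. Let $v_i$ be the indicator function of $\{W_{\omega_i}>1/2\}$. Then $\|\kappa-v\|=O(\eta)$ by \eqref{eq:rows}, and so $\|W-\hat H\|_2=O(\eta)$. As $\hat H$ takes nonnegative integer values, $|W-\hat H|\leq W(1-W)+(W-\hat H)^2$, which gives the last claim.
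\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:partition}]
(a) We begin by determining which values $v$ takes. Let $G_{ij}=\ip{v_i}{v_j}$. If $i\neq j$, then $\hat H\geq2$ on the square of the set $\{v_i=v_j=1\}$, so $G_{ij}\leq\|W-\hat H\|_2=O(\eta)$. The nonzero eigenvalues of $\hat H$ are those of the matrix $(G_{ij})$. After renumbering the coordinates of $v$ and $\kappa$, we therefore have $G_{ii}=a_i+O(\eta)$.

If $o$ is a unit eigenvector of $(G_{ij})$ with eigenvalue $\lambda$, then the weight of $\lambda$ for $\hat H$ is $(\sum_jo_jG_{jj})^2/\lambda$. Treat the off-diagonal part of $(G_{ij})$ as a perturbation and note that $a_j/(a_i-a_j)=i/(j-i)$. This shows that the eigenvalues and weights of $\hat H$ are given by the right sides of
\begin{equation}\label{eq:firstorder}
\lambda_i=G_{ii}+O(\eta^2),\qquad w_i=G_{ii}+2i\sum_{j\neq i}\frac{G_{ij}}{j-i}+O(\eta^2).
\end{equation}
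To see that the same formulas hold for $W$, apply \eqref{eq:eigenvalue} and \eqref{eq:eigenfunction} to the perturbation $R=W-\hat H$ of $\hat H$. The functions $e$ and $S1$ are bounded, being combinations of $1,v_1,\ldots,v_g$ with bounded coefficients. So the first-order terms $\ip{e}{Re}$ and $\ip{S1}{Re}$ are $O(\|R\|_1)=O(\eta^2)$. From \eqref{eq:firstorder} we obtain
\begin{equation}\label{eq:cuts}
\eta C_l=\sum_{i\leq l<j}\frac{G_{ij}}{j-i}+O(\eta^2).
\end{equation}

Let $P$ and $\hat P$ be the projections onto the ranges of $H$ and $\hat H$, so that $\|P-\hat P\|=O(\eta)$. Put $\xi=(I-P)1$ and $\varphi=1-\sum_iv_i$. We have $(I-\hat P)1=\varphi-\hat P\varphi$ and $\ip{\varphi}{v_i}=-\sum_{j\neq i}G_{ij}=O(\eta)$. Thus
\begin{equation}\label{eq:xi}
\|\xi-\varphi\|=O(\eta).
\end{equation}
Put $\sigma=e_0^{1/4}$, which bounds $\eta^{1/2}$ and the absolute values of all residuals. Since $\|\xi\|^2=\mu(I_0)$, we get $\int\varphi^2=\eta+O(\sigma\eta)$. The second residual and \eqref{eq:firstorder} give $\int\varphi=-\eta+O(\sigma\eta)$. The integer $\varphi(\varphi+1)$ is positive unless $\varphi\in\{0,-1\}$. It follows that the set $F=\{\varphi\neq0\}$ has measure $\eta+O(\sigma\eta)$, and that on all but measure $O(\sigma\eta)$ of $F$ exactly two coordinates of $v$ are nonzero. By \eqref{eq:cuts} and the residuals $C_l$, these two coordinates lie in a common triple $\{3j-2,3j-1,3j\}$ with $j\leq k$, again outside a set of measure $O(\sigma\eta)$.

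Let $Y_j$, $Z_j$ and $X_j$ be the sets on which the support of $v$ is
\begin{equation}\label{eq:types}
\{3j-2,3j-1\},\qquad\{3j-2,3j\}\qquad\text{and}\qquad\{3j-1,3j\},
\end{equation}
respectively, and write $|X_j|=x_j\eta$. Then \eqref{eq:cuts} gives
\begin{equation}\label{eq:sizes}
|Y_j|/\eta=y_j+x_j+O(\sigma),\qquad|Z_j|/\eta=z_j-2x_j+O(\sigma).
\end{equation}

We now use the last residual to show that $T=W-H$ is essentially supported on $F^2$. We have $\|T\|=O(\eta)$ and
\begin{equation}\label{eq:nu}
\eta^{n+1}\nu_n=\ip{\xi}{T^n\xi}+O(\eta^L).
\end{equation}
Since $\|\kappa-v\|=O(\eta)$ and $|F|=O(\eta)$, the restriction of $H-\hat H$ to $F^2$ has $L^2$-norm $O(\eta^{3/2})$ and $L^1$-norm $O(\eta^{5/2})$. Together with \eqref{eq:xi}, this gives $\eta^2\nu_1=\int_{F^2}(W-\hat H)+O(\sigma\eta^2)$. The integrand $W-2WH+H^2$ in \eqref{eq:deficit} is at least $T^2$ everywhere. Splitting that integral into $F^2$ and its complement, we find
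$$\tilde\Delta-\eta^2\nu_1\geq\int_{\Omega^2\setminus F^2}T^2+\int_{F^2}\big(\hat H^2-\hat H\big)+2\int_{F^2}\hat H(1-W)-O(\sigma\eta^2).$$
The left side is $2\eta^2\sum_j(y_j^2+z_j^2)+O(\sigma\eta^2)$. The function $\hat H^2-\hat H$ is nonnegative and equals $2$ on $X_j^2$, $Y_j^2$ and $Z_j^2$. By \eqref{eq:sizes}, its integral over $F^2$ is at least
$$2\eta^2\sum_j\big(y_j^2+z_j^2+2x_j(y_j-2z_j)+6x_j^2\big)-O(\sigma\eta^2).$$
Since $y_j\geq2z_j$, we conclude that
$$x_j=O(\sigma^{1/2}),\qquad\int_{\Omega^2\setminus F^2}T^2=O(\sigma\eta^2),\qquad\int_{F^2}\hat H(1-W)=O(\sigma\eta^2).$$

Let $F'=\bigcup_j(Y_j\cup Z_j)$. On $F'\times F'$, the kernel $\hat H$ is the kernel $K$ of this partition. Let $M=K+U$, where $U=1-W$ between different classes. The estimates above show that $T$ is within $O(\sigma^{1/4}\eta)$ in $L^2$ of the kernel that equals $1-M$ on $F'\times F'$ and vanishes elsewhere. They also show that $\|\xi+1_{F'}\|=O(\sigma^{1/4}\eta^{1/2})$ and $|F'|=\eta+O(\sigma^{1/2}\eta)$. After we scale $F'$ to a probability space, \eqref{eq:nu} becomes $\nu_n=m_n(1-M)+O(\sigma^{1/4})$. With \eqref{eq:sizes}, this gives $|\x(W)-\dat(M)|=O(e_0^{1/16})$, which proves (a) when $c$ is large.

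(b) Let $\tau\to0$; the constants in $O(\cdot)$ are now independent of $\tau$. Let $F$ be the space of $M$, scaled to have measure $\tau$. Add disjoint sets $\Omega_1,\ldots,\Omega_g$ with $|\Omega_i|=a_i$ for $i\leq3k$ and $|\Omega_i|=a_i+\tau^2u^*_{i-3k}$ for $3k<i<g$, and choose $|\Omega_g|$ so that the total measure is one. Let $v$ be the $i$-th unit vector on $\Omega_i$, and define it on $Y_j$ and $Z_j$ by \eqref{eq:types}. Define $\hat H$ as before and put $W=\hat H+R$, where $R$ equals $1-M$ on $F^2$ and vanishes elsewhere. Then $W=1-U$ on $F^2$ and $W\in\{0,1\}$ elsewhere, so $W$ is a graphon.

We have $\|R\|_2=O(\tau)$ and $\|R\|_1=O(\tau^2)$. Hence $\int\chi^L\,d\mu=O(\tau^L)$, and \eqref{eq:firstorder} and \eqref{eq:xi} hold with $\tau$ in place of $\eta$ and with $\varphi=-1_F$. It follows that $\eta/\tau\to1$, that $y_j$ and $z_j$ have the required limits, and that all residuals but the last tend to zero. For $3k<i<g$ the number $|\Omega_i|$ is an eigenvalue of $W$, so $\uu(W)\to\uu^*$.

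Since the eigenfunctions of $\hat H$ with nonzero eigenvalue are bounded, $\|R\hat P\|=O(\tau^{3/2})$. Also $(I-P)\hat H(I-P)=(\hat P-P)\hat H(\hat P-P)$ has norm $O(\tau^2)$. So $T=(I-P)W(I-P)$ satisfies $\|T-R\|=O(\tau^{3/2})$, and \eqref{eq:nu} gives $\x(W)\to\dat(M)$. By \eqref{eq:eigenvalue}, we have $\sum_i\lambda_i^2=\int(\hat H^2+2\hat HR)+O(\tau^3)$, and so
$$\tilde\Delta=\int(W-2W\hat H+\hat H^2)+O(\tau^3).$$
This integrand vanishes outside $F^2$. Since $KU=0$ pointwise, we obtain $\tilde\Delta-\eta^2\nu_1=\int_{F^2}(K^2-K)+o(\tau^2)$, where $K^2$ is the pointwise square. So the last residual tends to zero as well. Finally, $b$ stays bounded, and hence $\err(W)\to0$.
\end{proof}

\section{Forcing integers}\label{sec:integers}

\begin{proposition}\label{prop:integers}
For every $s$, there are integers $k$, $h$ and $c\geq1000$, and a semialgebraic set $\mathcal{T}$, defined over $\Q$, of triples $(\n,\delta,\x)\in\R^{s+1}\times\R\times\R^{2k+h}$ with the following properties. Write $\n=(n_0,\ldots,n_s)$. Every triple in $\mathcal{T}$ satisfies
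\begin{equation}\label{eq:range}
c\leq n_i\leq2n_{i'}\ \text{ for all }i,i',\qquad0<\delta\leq n_0^{-c},
\end{equation}
as well as $y_j\geq2z_j+\delta$ for all $j$. Moreover:
\begin{enumerate}
\item[(a)] If $(\n,\delta,\x)\in\mathcal{T}$ and $|\x-\dat(M)|\leq2\delta^c$ for some partitioned kernel $M$, then every $n_i$ is within $\delta^{1/5}$ of an integer.
\item[(b)] If $\n\in\Z^{s+1}$ and $\delta$ satisfy \eqref{eq:range}, then $(\n,\delta,\dat(M))\in\mathcal{T}$ for some partitioned kernel $M$.
\end{enumerate}
\end{proposition}

The source of the integers is the following fact. Let $0<\alpha<1$, and suppose that the distribution modulo $1$ of a real random variable is invariant under rotation by $\alpha$. Then its second moment can be as small as $(1-\alpha^2)/12$ only if $1/\alpha$ is an integer. We will realize the rotation by carrying a function around a triangle of classes.

Fix $\n$ and $\delta$ satisfying \eqref{eq:range}, and put
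$$\alpha_i=1/n_i,\qquad\varepsilon=\delta^7,\qquad\rho=\delta^8,\qquad\varepsilon_i=\alpha_i\varepsilon,\qquad V_i=\frac{1-\alpha_i^2}{12},\qquad t_i=\frac{\sqrt{\alpha_i(1-\alpha_i)}}2.$$
In this section, the constants in $O(\cdot)$ are allowed to be powers of $n_0$, with exponents that depend only on $s$. Taking $c$ large makes $\delta$ as small as we need compared to them.

\subsection{The classes and the conditions}

We describe a class $Y\cup Z$ by two parameters $\lambda>0$ and $\alpha\in[0,1/2)$. Let $\vartheta\in[1/2,1)$ be the unique solution of $\alpha=\vartheta(2\vartheta-1)/(2\vartheta^2-2\vartheta+2)$, and take
$$|Y|=\frac{\lambda(2-\vartheta)}3,\qquad|Z|=\frac{\lambda(2\vartheta-1)}{3\vartheta}.$$
Then $1_Y+\vartheta1_Z$ is an eigenfunction of $K$ with eigenvalue $\lambda$. Its normalization $\psi$ satisfies $\int_Z\psi^2=\alpha$. If $\alpha=0$, then we take $Z$ empty and $K$ has rank one on the class. If $\alpha>0$, then the other nonzero eigenvalue on the class and its unit eigenfunction are
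$$\lambda'=\frac{\lambda(2-\vartheta)(2\vartheta-1)}{3\vartheta},\qquad\zeta=\frac{1_Z-\alpha}{\sqrt{\alpha(1-\alpha)}}\,\psi.$$
We attach the name $X$ of a class to these objects, and put $c_X=\ip1{\psi_X}$ and $d_X=\ip1{\zeta_X}$. For fixed $\alpha$, the number $\lambda'$ is proportional to $\lambda$, while $c_X$ and $d_X$ are proportional to $\sqrt\lambda$. As $\alpha\to0$, we have $|Y|\sim\lambda/2$, $|Z|\sim2\alpha\lambda$, $\lambda'\sim3\alpha\lambda$, $c_X\sim\sqrt{\lambda/2}$ and $d_X\sim\sqrt{\alpha\lambda/2}$.

We use $k=4(s+1)$ classes, arranged in \emph{groups} $\{A_i,B_i,C_i,D_i\}$ for $0\leq i\leq s$. We omit the index $i$ from the names of classes when working in one group. In group $i$, take
$$(\lambda_C,\lambda_A,\lambda_D,\lambda_B)=10^i\cdot(1,4,5,6).$$
The second parameter is $\alpha_i$ for $A$ and $C$, and it is $0$ for $B$. For $D$ it is the number, asymptotic to $2\alpha_i/5$, for which $\lambda'_D=2\lambda'_C$. Since $\lambda'_A=4\lambda'_C$ and $d_A=2d_C$, this choice gives
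\begin{equation}\label{eq:balance}
\frac{d_A}{\lambda'_D-\lambda'_A}=-\frac{d_C}{\lambda'_C},\qquad\frac{d_C}{\lambda'_D-\lambda'_C}=\frac{d_C}{\lambda'_C}.
\end{equation}
We call the resulting sizes of the parts \emph{standard}. The total measure is bounded above and below in terms of $s$. The kernel $K$ has $7(s+1)$ nonzero eigenvalues, all simple, and they are separated from each other and from $0$ by a constant multiple of $1/n_0$. The function $1$ lies in the span of their eigenfunctions.

Let $Q^*$ be the symmetric $k\times k$ matrix whose nonzero entries are, in every group,
$$Q^*_{AB}=Q^*_{AC}=Q^*_{BC}=\rho,\qquad Q^*_{BD}=\varepsilon.$$
We call these pairs of classes \emph{edges}, and the first three \emph{triangle edges}. Let $\Lambda$ be the diagonal matrix with entries $\lambda_X$. For a small symmetric matrix $Q$, let $\ell_X(Q)$ be the eigenvalue of $\Lambda+Q$ near $\lambda_X$, and let $w_X(Q)$ be the squared inner product of its unit eigenvector with the vector $(c_X)_X$.

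Now let $M=K+U$ be a partitioned kernel with standard sizes and spectral measure $\mu$. Our first condition is
\begin{equation}\tag{C1}\label{C1}
m_1(M)=m_1(K)+O(\varepsilon).
\end{equation}
It implies that $\|U\|\leq\|U\|_2=O(\varepsilon^{1/2})$. So for each $e$ among the $\psi_X$ and $\zeta_X$, the kernel $M$ has exactly one eigenvalue $\ell(e)$ near the eigenvalue of $e$. Let $w(e)$ be its weight. Take $0$ and the nonzero eigenvalues of $K$ as nodes, with $a_0=0$, and put $\Theta=\int_{I_0}x^3\,d\mu$. Finally, put $\kappa_i=d_D\varepsilon_i/\lambda'_D$ in group $i$, so that both $\kappa_i/\varepsilon$ and $\varepsilon/\kappa_i$ are $O(1)$. The remaining conditions, for all classes $X$ and all groups, are
\begin{align}
\ell(\psi_X)&=\ell_X(Q^*)+O(\varepsilon^{100}),\qquad w(\psi_X)=w_X(Q^*)+O(\varepsilon^{100}),\tag{C2}\label{C2}\\
w(\zeta_A)&=d_A^2+2d_Ad_C\rho/(\lambda'_A-\lambda'_C)+O(\varepsilon^2),\tag{C3}\label{C3}\\
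\ell(\zeta_D)&=\lambda'_D+\varepsilon_i^2V_i/\lambda'_D+O(\varepsilon^3),\tag{C4}\label{C4}\\
w(\zeta_D)&=d_D^2-\kappa_i^2V_i-4\kappa_i\rho\,t_i\,d_C/\lambda'_C+O(\varepsilon^3),\tag{C5}\label{C5}\\
\Theta&=2\rho^3\sum_i\kappa_i^2(V_i-t_i^2)+O(\varepsilon^2\rho^3\delta).\tag{C6}\label{C6}
\end{align}

\subsection{Consequences of the conditions}

Write $U_{XX'}:L^2(X')\to L^2(X)$ for the blocks of $U$.

\begin{lemma}\label{lem:regular}
Suppose that \eqref{C1} and \eqref{C2} hold, and let $P$ be the projection onto the span of the $\psi_X$. Then $\|U\|=O(\varepsilon)$ and $\|(I-P)UP\|=O(\varepsilon^{50})$, and $\|U_{XX'}\|=O(\varepsilon^3)$ if $XX'$ is not an edge. For the triangle edges, there are operators $T_{XX'}=T_{X'X}^*$ with nonnegative kernels and norm at most one such that
\begin{equation}\label{eq:T}
\|U_{XX'}-\rho T_{XX'}\|=O(\varepsilon^2),\qquad T_{XX'}\psi_{X'}\leq\psi_X,\qquad\ip{\psi_X}{T_{XX'}\psi_{X'}}=1-O(\varepsilon).
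\end{equation}
\end{lemma}

\begin{proof}
Put $Q_{XX'}=\ip{\psi_X}{U\psi_{X'}}$. These numbers are nonnegative, they are $O(\varepsilon)$ by \eqref{C1}, and $Q_{XX}=0$.

We first use a stable form of Ky Fan's maximum principle \cite{Fan}. Let $P'$ be the spectral projection for the $k$ largest eigenvalues of $M$. These are at least $3/4$, and all others are at most $1/4$. Since $P$ and $P'$ have the same rank,
$$\tr(P'M)-\tr(PM)=\tr\big((P'-P)(M-\tfrac12I)\big)\geq\tfrac14\tr\big(P'(I-P)\big)+\tfrac14\tr\big((I-P')P\big)=\tfrac14\|P-P'\|_2^2.$$
We have $\tr(PM)=\tr\Lambda=\sum_X\ell_X(Q^*)$, so the left side is $O(\varepsilon^{100})$ by \eqref{C2}. Thus $(I-P)UP=(I-P)MP$ has norm $O(\varepsilon^{50})$. It follows that
\begin{equation}\label{eq:equitable}
\|U_{XX'}\psi_{X'}-Q_{XX'}\psi_X\|=O(\varepsilon^{50}),
\end{equation}
and that $\ell_X(Q)=\ell_X(Q^*)+O(\varepsilon^{50})$ and $w_X(Q)=w_X(Q^*)+O(\varepsilon^{50})$.

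Next we show that $Q$ is close to $Q^*$. We assign a point $(\beta_X,p_X)$ of the plane to each class. We require that $p_X=O(\varepsilon)$, that the $\beta_X$ are bounded and increase with $\lambda_X$ in steps that are bounded below, and that
$$q_{XX'}:=c_Xc_{X'}\,\frac{p_X-p_{X'}}{\beta_X-\beta_{X'}}$$
equals $Q^*_{XX'}$ on edges and is at most a negative constant times $\varepsilon$ on all other pairs. In other words, an edge must have slope $s_{XX'}=Q^*_{XX'}/(c_Xc_{X'})$.

In one group, the ratios $c_C:c_A:c_B$ are close to $1:2:\sqrt6$. So $s_{BC}=\beta s_{AC}+(1-\beta)s_{AB}$ for some $\beta\in(0,1)$ that is bounded away from $0$ and $1$. Place $C$ at $(0,0)$, $A$ at $(\beta,\beta s_{AC})$ and $B$ at $(1,s_{BC})$. Place $D$ at abscissa $(1+\beta)/2$ on the line of slope $s_{BD}$ through $B$. Since $\rho=\delta\varepsilon$, the point $D$ lies below $A$ and $C$ by at least a constant times $\varepsilon$, as required. Finally, translate group $i$ by $(2i,-ic'\varepsilon)$ for a large constant $c'$. This gives the required slopes between different groups.

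Let $\Phi(Q)=\sum_X\big(\beta_X\ell_X(Q)-p_Xw_X(Q)\big)$. For matrices with zero diagonal, \eqref{eq:eigenvalue} and \eqref{eq:eigenfunction} give
$$\Phi(Q)=\Phi(0)+\sum_{\{X,X'\}}\frac{\beta_X-\beta_{X'}}{\lambda_X-\lambda_{X'}}\big(Q_{XX'}^2-2q_{XX'}Q_{XX'}\big)+R(Q).$$
Here $R$ collects the terms of order at least three of the analytic functions $\beta_X\ell_X$ and the terms of order at least two of $-p_Xw_X$. So its gradient is $O(\varepsilon^2)$ at matrices of size $O(\varepsilon)$. Since $\Phi(Q)-\Phi(Q^*)=O(\varepsilon^{50})$ and $Q$ is nonnegative, we obtain
$$|Q-Q^*|^2+\varepsilon\sum_{XX'\text{ not an edge}}Q_{XX'}=O\big(\varepsilon^2|Q-Q^*|+\varepsilon^{50}\big).$$
Hence $|Q-Q^*|=O(\varepsilon^2)$, and $Q_{XX'}=O(\varepsilon^3)$ if $XX'$ is not an edge.

Call a point of $X$ bad if $U_{XX'}\psi_{X'}>(Q_{XX'}+\varepsilon^{10})\psi_X$ at that point for some $X'$. By \eqref{eq:equitable}, the bad points have measure $O(\varepsilon^{80})$. Let $U'$ be obtained from $U$ by setting their rows and columns to zero. Then $\|U-U'\|_2=O(\varepsilon^{40})$, and $\|U'_{XX'}\|\leq Q_{XX'}+\varepsilon^{10}$ by the Schur test. All remaining claims follow with $T_{XX'}=U'_{XX'}/(Q_{XX'}+\varepsilon^{10})$.
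\end{proof}

Fix any operators $T_{XX'}$ as in Lemma \ref{lem:regular}. In group $i$, define a function $f$ on $B$ and, for $X\in\{A,C\}$, functions $f_X$ and $g_X$ on $X$ by
$$f=\frac{U_{BD}\zeta_D}{\varepsilon_i},\qquad f_X=T_{XB}f,\qquad t_X=\ip{f_X}{\zeta_X},\qquad g_X=f_X-t_X\zeta_X.$$

\begin{lemma}\label{lem:expansions}
Suppose that \eqref{C1} and \eqref{C2} hold. Then, up to the implied constants, the system \eqref{C3}--\eqref{C6} is equivalent to the conditions
\begin{equation}\label{eq:pergroup}
\ip{\zeta_A}{T_{AC}\zeta_C}=1+O(\delta^6),\qquad\|f\|^2=V_i+O(\delta^7),\qquad t_A-t_C=2t_i+O(\delta^6)
\end{equation}
in every group, together with
\begin{equation}\label{eq:sum}
\sum_i(\kappa_i/\varepsilon)^2\big(\ip{g_{A_i}}{T_{A_iC_i}g_{C_i}}-V_i+t_i^2\big)=O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{eq:eigenvalue} and \eqref{eq:eigenfunction} to $K+U$ and use Lemma \ref{lem:regular} throughout. Note that $S1$ is always a combination of the $\psi_X$ and $\zeta_X$.

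Take $e=\zeta_A$. Among the $\psi_X$ and $\zeta_X$, only $\zeta_C$ can have an inner product with $U\zeta_A$ that is not $O(\varepsilon^3)$, because there is no function $\zeta_B$. Thus
$$w(\zeta_A)=d_A^2+\frac{2d_Ad_C\rho}{\lambda'_A-\lambda'_C}\ip{\zeta_A}{T_{AC}\zeta_C}+O(\varepsilon^2).$$

Now take $e=\zeta_D$. We have $\ip{\zeta_D}{U\zeta_D}=0$ and $U\zeta_D=\varepsilon_if+O(\varepsilon^3)$. Also $\ip f{\psi_B}=O(\varepsilon^{49})$, so $f$ lies in the null space of $K$ up to this error. Hence
$$\ell(\zeta_D)=\lambda'_D+\varepsilon_i^2\|f\|^2/\lambda'_D+O(\varepsilon^3),$$
with eigenfunction $\zeta_D+(\varepsilon_i/\lambda'_D)(f+SUf)+O(\varepsilon^3)$. Its squared norm is $1+(\varepsilon_i/\lambda'_D)^2\|f\|^2+O(\varepsilon^3)$. By \eqref{eq:balance}, we have $\ip{S1}{Uf}=-\rho(t_A-t_C)d_C/\lambda'_C+O(\varepsilon^2)$. Therefore
$$w(\zeta_D)=d_D^2-\kappa_i^2\|f\|^2-2\kappa_i\rho(t_A-t_C)d_C/\lambda'_C+O(\varepsilon^3).$$
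As $\varepsilon^2/\rho=\delta^6$, these three formulas show that \eqref{C3}--\eqref{C5} are equivalent to \eqref{eq:pergroup}.

Assume \eqref{eq:pergroup}; it remains to compute $\Theta$. Let $\Pi$ be the projection onto the null space of $K$, and let $\Pi'$ be the spectral projection of $M$ for $I_0$. Then $\|\Pi-\Pi'\|=O(\varepsilon)$, and so
$$M\Pi'=(\Pi'-\Pi)K(\Pi'-\Pi)+\Pi'U\Pi'=\Pi U\Pi+O(\varepsilon^2).$$
The function $\phi=\sum c_X\psi_X/\lambda_X+\sum d_X\zeta_X/\lambda'_X$ satisfies $K\phi=1$ and $\Pi\phi=0$. Thus $\Pi'1=M\Pi'\phi-\Pi'U\phi=-\theta+O(\varepsilon^2)$, where $\theta=\Pi U\phi$. It follows that
$$\Theta=\ip{\Pi'1}{(M\Pi')^3\Pi'1}=\ip\theta{(\Pi U\Pi)^3\theta}+O(\varepsilon^6).$$

Since $\|T_{AC}\|\leq1$, \eqref{eq:pergroup} gives $T_{AC}\zeta_C=\zeta_A+O(\delta^3)$ and $T_{CA}\zeta_A=\zeta_C+O(\delta^3)$. So the part of $\theta$ outside the classes $B_i$ has norm $O(\rho\delta^3)=O(\varepsilon\delta^4)$. Discarding this part, and the blocks of $U$ that are not edges, changes the last inner product by $O(\varepsilon^5\delta^4)=O(\varepsilon^2\rho^3\delta)$. On $B_i$ we have $\theta=\kappa_if+O(\varepsilon\delta)$. The projection $\Pi$ preserves each $L^2(X)$, and $\Pi f_X=g_X+O(\delta^6)$ for $X\in\{A,C\}$. The only walks of length three along edges from a class $B_i$ to a class $B_{i'}$ are the two tours of each triangle. Hence
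$$\Theta=2\rho^3\sum_i\kappa_i^2\ip{g_{A_i}}{T_{A_iC_i}g_{C_i}}+O(\varepsilon^2\rho^3\delta),$$
and \eqref{C6} is equivalent to \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:rotation}
If \eqref{C1}--\eqref{C6} hold, then every $n_i$ is within $O(\delta^{1/4})$ of an integer.
\end{lemma}

\begin{proof}
In group $i$, the operators $T_{XX'}$ are contractions, so \eqref{eq:pergroup} gives
$$\ip{g_A}{T_{AC}g_C}\leq\frac{\|g_A\|^2+\|g_C\|^2}2=\frac{\|f_A\|^2+\|f_C\|^2}2-\Big(\frac{t_A-t_C}2\Big)^2-\Big(\frac{t_A+t_C}2\Big)^2\leq V_i-t_i^2+O(\delta).$$
By \eqref{eq:sum}, both inequalities are tight up to $O(\delta)$ in every group. In particular, $\|f_A\|^2$ and $\|f_C\|^2$ equal $\|f\|^2-O(\delta)$, and $t_A$ and $-t_C$ equal $t_i+O(\delta^{1/2})$.

Fix $i$ and write $\alpha=\alpha_i$. Give each class $X$ the probability measure with density $\psi_X^2$. For a triangle edge, let $\pi_{XX'}$ be the measure on $X\times X'$ with density $\psi_X(\omega)T_{XX'}(\omega,\omega')\psi_{X'}(\omega')$. By \eqref{eq:T}, it has mass $1-O(\varepsilon)$, and its marginals are dominated by the two probability measures. So for $u\in L^2(X)$ and $u'\in L^2(X')$,
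$$\int\Big(\frac{u(\omega)}{\psi_X(\omega)}-\frac{u'(\omega')}{\psi_{X'}(\omega')}\Big)^2d\pi_{XX'}\leq\|u\|^2+\|u'\|^2-2\ip u{T_{XX'}u'}.$$
The right side is $O(\delta)$ for each of the pairs $(f_A,f)$, $(f_C,f)$, $(g_A,g_C)$ and $(\zeta_A,\zeta_C)$.

Consider the random variables $F_A=f_A/\psi_A$, $F_B=f/\psi_B$ and $F_C=f_C/\psi_C$. Up to errors of $L^2$-norm $O(\delta^{1/2})$, we have $F_A=F_B$ under $\pi_{AB}$, $F_C=F_B$ under $\pi_{CB}$, and
$$F_A-F_C=2t_i\,\zeta_A/\psi_A=1_{Z_A}-\alpha\qquad\text{under }\pi_{AC}.$$
Put $\hat F_X(m)=\mathbb{E}\exp(2\pi\mathrm{i}mF_X)$ for $m\geq1$. Since $1_{Z_A}$ takes integer values, the numbers $\hat F_A(m)$, $\hat F_B(m)$, $\hat F_C(m)$ and $\exp(-2\pi\mathrm{i}m\alpha)\hat F_C(m)$ agree up to $O(m\delta^{1/2})$. Hence
\begin{equation}\label{eq:invariance}
|\hat F_B(m)|\cdot|1-\exp(2\pi\mathrm{i}m\alpha)|=O(m\delta^{1/2}).
\end{equation}
On the other hand, $\mathbb{E}F_B^2=\|f\|^2=(1-\alpha^2)/12+O(\delta)$, and
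$$x^2\geq\operatorname{dist}(x,\Z)^2=\frac1{12}+\sum_{m\geq1}\frac{(-1)^m\cos(2\pi mx)}{\pi^2m^2}.$$
Therefore
\begin{equation}\label{eq:fourier}
\sum_{m\geq1}\frac{|\hat F_B(m)|}{\pi^2m^2}\geq\frac{\alpha^2}{12}-O(\delta).
\end{equation}

Call $m$ resonant if $m\leq\delta^{-1/8}$ and $|m\alpha-l|\leq\delta^{1/4}$ for some integer $l$. The other values of $m$ contribute $O(\delta^{1/8})$ to \eqref{eq:fourier}: use \eqref{eq:invariance} for $m\leq\delta^{-1/8}$ and $|\hat F_B(m)|\leq1$ for larger $m$. So resonant values exist. Two resonant pairs $(m,l)$ and $(m',l')$ satisfy $|lm'-l'm|\leq2\delta^{1/8}<1$. Thus all fractions $l/m$ equal one reduced fraction $j/n$. We have $|\alpha-j/n|\leq\delta^{1/4}$, and so $j\geq1$. Every resonant $m$ is a multiple of $n$, and \eqref{eq:fourier} gives
$$\frac1{6n^2}\geq\frac{\alpha^2}{12}-O(\delta^{1/8}).$$
If $j\geq2$, then the left side is at most $(\alpha+\delta^{1/4})^2/24$, which is impossible. So $j=1$ and $|n_i-n|=O(\delta^{1/4})$.
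\end{proof}

\subsection{Realizing the conditions}

\begin{lemma}\label{lem:example}
If all $n_i$ are integers, then some partitioned kernel with standard sizes satisfies \eqref{C1}--\eqref{C6}.
\end{lemma}

\begin{proof}
Use an atomless space. In group $i$, write $n=n_i$ and $\alpha=1/n$. Divide each $X\in\{A,B,C\}$ into cells $X^0,\ldots,X^{n-1}$ with $\int_{X^j}\psi_X^2=\alpha$, in such a way that $A^{n-1}=Z_A$ and $C^0=Z_C$. Put $x_j=(j-\frac{n-1}2)\alpha$, and let $f=x_j\psi_B$ on $B^j$. Define $U=\rho n\,\psi_X\otimes\psi_{X'}$ on the products
$$A^j\times B^j,\qquad C^j\times B^j,\qquad A^j\times C^{j+1}\qquad(j\in\Z/n\Z),$$
and $U=\varepsilon\,\psi_B\otimes\psi_D+\varepsilon_i\,f\otimes\zeta_D$ on $B\times D$. Extend $U$ symmetrically, and by zero elsewhere. We have $|f|\leq\psi_B/2$ and $|\zeta_D|\leq2\alpha^{-1/2}\psi_D$, so $U$ takes values in $[0,1]$.

By construction, $U\psi_{X'}=\sum_XQ^*_{XX'}\psi_X$. This gives \eqref{C1} and \eqref{C2}, and we may take $T_{XX'}=U_{XX'}/\rho$. Then $U_{BD}\zeta_D=\varepsilon_if$, $\|f\|^2=V_i$ and $T_{AC}\zeta_C=\zeta_A$. For $X\in\{A,C\}$, we have $f_X=x_j\psi_X$ on $X^j$. Since $x_{n-1}=-x_0=(1-\alpha)/2$, it follows that $t_A=t_i$ and $t_C=-t_i$. The value of $g_A/\psi_A$ on $A^j$ and the value of $g_C/\psi_C$ on $C^{j+1}$ are both $x_j+\alpha/2$ if $j<n-1$, and are both $0$ if $j=n-1$. So $T_{AC}g_C=g_A$, and $\ip{g_A}{T_{AC}g_C}=V_i-t_i^2$. Now apply Lemma \ref{lem:expansions}.
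\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:integers}]
Apply \eqref{eq:local} with $L=200$ and the $7s+8$ nodes chosen above, and let $h=(7s+8)L+3$. Under \eqref{C1}, every eigenvalue of $M$ is within $O(\varepsilon^{1/2})$ of a node, so $\int\chi^L\,d\mu=O(\varepsilon^{100})$. Moreover, $1/w(e)=O(1)$. Let $E_e$ be the polynomial of the node belonging to $e$. Then $w(e)$, $\ell(e)$ and $\Theta$ differ by $O(\varepsilon^{100})$ from
\begin{equation}\label{eq:estimates}
\int E_e\,d\mu,\qquad\frac{\int xE_e\,d\mu}{\int E_e\,d\mu}\qquad\text{and}\qquad\int x^3E_0\,d\mu,
\end{equation}
respectively. These expressions and $m_1(M)$ are rational functions of $\dat(M)$, with coefficients that are semialgebraic functions of $\n$ defined over $\Q$. So they can be evaluated on a vector $\x\in\R^{2k+h}$.

Substitute \eqref{eq:estimates} into \eqref{C1}--\eqref{C6}. By Lemma \ref{lem:example}, there is an integer $c_1$, depending only on $s$, such that the kernels constructed there satisfy the resulting conditions with all implied constants equal to $n_0^{c_1}$. Let $\mathcal{T}$ consist of the triples that satisfy \eqref{eq:range} and these explicit inequalities, and for which the first $2k$ coordinates of $\x$ are the standard sizes divided by their sum. This set is semialgebraic and defined over $\Q$. It satisfies (b), and $y_j\geq2z_j+\delta$ on $\mathcal{T}$ when $c$ is large.

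Let $M$ be as in (a). Scale its measure to the standard total. Delete the sets $Z_{B_i}$, which have measure $O(\delta^c)$, and multiply the measure on each other part by a factor $1+O(\delta^c)$ so that the sizes become standard. The result is a partitioned kernel whose data is within $O(\delta^c)$ of $\x$. Since $\delta^c\leq\varepsilon^{100}$, it satisfies \eqref{C1}, and then also \eqref{C2}--\eqref{C6}. Lemma \ref{lem:rotation} now gives (a) when $c$ is large.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $s$ from Theorem \ref{thm:mat}, and take $k$, $h$, $c$ and $\mathcal{T}$ from Proposition \ref{prop:integers}. Given $q\in\Z[x_1,\ldots,x_s]$, put $\bar q(\n)=q(n_1-n_0,\ldots,n_s-n_0)$. From the degree and the coefficients of $q$ we can compute an integer $c_q$ with the following property: if \eqref{eq:range} holds and $\delta n_0^{c_q}<1$, then moving each $n_i$ by at most $\delta^{1/5}$ changes $\bar q(\n)$ by less than one.

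Let $\mathcal{S}_q$ be the set of pairs $(e,\x')\in\R\times\R^{2k+h}$ for which there is some $(\n,\delta,\x)\in\mathcal{T}$ with
\begin{equation}\label{eq:S}
\bar q(\n)=0,\qquad\delta n_0^{c_q}<1,\qquad|\x-\x'|^2<\delta^{2c},\qquad e<\delta^{16c}.
\end{equation}
This set is open. Like every semialgebraic set defined over $\Q$, the set $\mathcal{T}$ is a projection of the real zero set of an integer polynomial. Replace each of the three strict inequalities, written as $f>0$, by an equation $fu^2=1$ in a new variable $u$, and add the squares of all equations. This presents $\mathcal{S}_q$ as in Lemma \ref{lem:single}, with a number $r$ of auxiliary variables that does not depend on $q$. So we can compute an integer polynomial $P_q(e,\x',\uu)$ such that $\mathcal{S}_q$ is the projection of $\{P_q<0\}$.

Apply Proposition \ref{prop:partition} with $k$, $h$ and $r$. This fixes $N$ independently of $q$. Let
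$$p=D^{2j}\,P_q\big(\err(W),\x(W),\uu(W)\big),$$
where $j$ is so large that $p$ is a polynomial in $m_1,\ldots,m_N$ divisible by $D$. We check the condition of Lemma \ref{lem:suffices}.

Suppose that $p<0$ at a graphon $W$. Then $D\neq0$ and $(\err(W),\x(W))\in\mathcal{S}_q$. Let $(\n,\delta,\x)\in\mathcal{T}$ satisfy \eqref{eq:S}. Since $\x$ satisfies $y_j\geq2z_j+\delta$, the vector $\x(W)$ satisfies $y_j\geq2z_j$. By Proposition \ref{prop:partition}(a), there is a partitioned kernel $M$ with $|\x(W)-\dat(M)|\leq\delta^c$, and so $|\x-\dat(M)|\leq2\delta^c$. By Proposition \ref{prop:integers}(a), there is an integer vector $\n'$ with $|n_i-n_i'|\leq\delta^{1/5}$ for all $i$. Then $|\bar q(\n')|<1$, so $\bar q(\n')=0$ and $q$ has an integer zero.

Conversely, suppose that $q$ vanishes at $(x_1,\ldots,x_s)\in\Z^s$. Take a large integer $n_0$, put $n_i=n_0+x_i$, and take $\delta$ small. Proposition \ref{prop:integers}(b) gives a partitioned kernel $M$ with $(0,\dat(M))\in\mathcal{S}_q$. Hence $P_q(0,\dat(M),\uu^*)<0$ for some $\uu^*\in\R^r$. By Proposition \ref{prop:partition}(b) and continuity, $p<0$ at some graphon.
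\end{proof}

\begin{corollary}
For all large $N$, the profile $\mathcal{G}_N$ is not semialgebraic. It is not even definable in an o-minimal expansion of the real field.
\end{corollary}

\begin{proof}
Since $\mathcal{G}_N$ is a projection of $\mathcal{G}_{N+1}$, it is enough to treat the value of $N$ found above. Consider the set of real numbers $n_0$ that occur in some $(\n,\delta,\x)\in\mathcal{T}$ for which a point of $\mathcal{G}_N$ satisfies $D\neq0$, $|\x-\x(W)|<\delta^c$ and $\err(W)<\delta^{16c}$. This set is definable from $\mathcal{G}_N$. By the two arguments just given, it contains every large integer and no element of $\Z+\frac12$. So it is not a finite union of points and intervals.
\end{proof}

\begin{corollary}
For every sound proof system whose proofs can be checked by an algorithm, some polynomial inequality in $t(P_1;G),\ldots,t(P_N;G)$ with integer coefficients holds for all graphs and has no proof in that system. Here $N$ is as in Theorem \ref{thm:main}.
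\end{corollary}

\begin{proof}
Otherwise we could decide validity by searching in parallel for a proof and for a graph that violates the inequality.
\end{proof}

\end{document}
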